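\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hra}{\hookrightarrow}
\newcommand{\ve}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\wt}{\widetilde}
\newcommand{\di}{\,\mathrm d}

\begin{document}
\title{Nuclear Fourier integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the critical order for a Fourier integral operator on a closed $n$-dimensional manifold to be nuclear from $A^{s_1}_{p_1,q_1}$ into $A^{s_2}_{p_2,q_2}$, $A\in\{B,F\}$. For canonical transformations of constant rank the criterion covers all Banach spaces in these scales, including the limiting cases. In $L_p$ the loss of derivatives in the Seeger--Sogge--Stein theorem turns into a gain. Caustics can reduce this gain. For the wave group on an arbitrary closed surface we find the critical order for all $p$ and almost all times. It has break points at $p=6/5$ and $p=6$.
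\end{abstract}

\section{Introduction}\label{S1}

Let $M$ be a closed Riemannian manifold of dimension $n\ge2$, and let
\begin{equation}\label{1.1}
U_s(t)=e^{it\sqrt{-\Delta}}\,(1-\Delta)^{-s/2},\qquad t>0,\quad s\in\R,
\end{equation}
be the smoothed wave group. Put
\begin{equation}\label{1.2}
\alpha_p=\Big|\frac1p-\frac12\Big|,\qquad 1\le p\le\infty.
\end{equation}
Two properties of these operators are classical. By Weyl's law, $U_s(t)$ is of trace class in $L_2(M)$ if, and only if, $s>n$. By the theorem of Seeger, Sogge and Stein \cite{SSS}, it is bounded in $L_p(M)$, $1<p<\infty$, if $s\ge(n-1)\alpha_p$, and this loss cannot be avoided in general. In Banach spaces the role of the trace class is taken by Grothendieck's nuclear operators \cite{Gro}. So one may ask for which orders $U_s(t)$, or a general Fourier integral operator, is nuclear in $L_p$ or between function spaces.

For the identity the answer is known. Triebel \cite{T17} proved that the embedding of $A^{s_1}_{p_1,q_1}$ into $A^{s_2}_{p_2,q_2}$ on a bounded Lipschitz domain is nuclear if, and only if,
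\begin{equation}\label{1.3}
s_1-s_2>n-n\max\Big(\frac1{p_2}-\frac1{p_1},0\Big).
\end{equation}
Haroske, Skrzypczak and Triebel \cite{HST} treated the Fourier transform in $\R^n$. Delgado and Ruzhansky \cite{DR14,DR18} gave sufficient conditions for invariant operators on compact groups and manifolds. These involve the size of the symbol and not its oscillation. Cardona \cite{Car} described nuclear Fourier integral operators by decompositions of their symbols, which does not determine an order. We are not aware of any earlier determination of the critical order of \eqref{1.1} for $1<p<\infty$, $p\ne2$.

Our main result is Theorem~\ref{T3.3}, a necessary and sufficient condition for operators of constant rank $k$. For $k=0$ it reduces to \eqref{1.3}. In $L_p$ it says that an elliptic operator of order $m$ is nuclear if, and only if,
\begin{equation}\label{1.4}
m<-n+k\,\alpha_p .
\end{equation}
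Thus dispersion, which harms boundedness, helps nuclearity by the same number of derivatives.

Theorem~\ref{T3.5} allows the rank to drop. It implies that on every closed manifold, for almost all $t$, the operator $U_s(t)$ is nuclear in $L_p(M)$ if, and only if, $s>n-(n-1)\alpha_p$, provided that $\alpha_p\le\frac1{3(n-1)}$. For surfaces we settle all $p$. Let $Z_t$ be the set of points having a conjugate point at geodesic length $t$. Then, for almost all $t$, nuclearity is equivalent to
\begin{equation}\label{1.5}
s>\begin{cases}2-\alpha_p&\text{if $Z_t$ has measure zero},\\[2pt]
2-\min(\alpha_p,\frac13)&\text{if $Z_t$ has positive measure}.\end{cases}
\end{equation}
For $n\ge3$ and $\alpha_p>\frac1{3(n-1)}$ we obtain only bounds when caustics are present.

Section~\ref{S2} fixes the spaces and operators and lists the standard facts on which we rely. Section~\ref{S3} contains the two general theorems. They are applied to the wave group in Section~\ref{S4}.

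\section{Definitions and tools}\label{S2}
\subsection{Function spaces}

We normalise the Riemannian measure to have total mass one, and write $L_p=L_p(M)$ and $\frac1p+\frac1{p'}=1$. The notation $a\lesssim b$ means $a\le cb$ with $c$ independent of the frequency parameters.

Let $\varphi_0\in C^\infty_0(\R)$ be even and non-increasing on $[0,\infty)$, with $\varphi_0=1$ on $[0,1]$ and $\varphi_0=0$ on $[3/2,\infty)$. Let $\varphi(\tau)=\varphi_0(\tau)-\varphi_0(2\tau)$ and
\[
P_0=\varphi_0(\sqrt{-\Delta}),\qquad P_j=\varphi(2^{-j}\sqrt{-\Delta}),\quad j\ge1 .
\]
These operators have finite rank. With $P_{-1}=0$ and $\wt P_j=P_{j-1}+P_j+P_{j+1}$ one has $P_j=P_j\wt P_j$. The kernel $Q_j$ of $\wt P_j$ is real and symmetric, and
\begin{equation}\label{2.1}
|Q_j(x,y)|\lesssim2^{jn},\qquad \int_M|Q_j(x,y)|\di y\lesssim1 .
\end{equation}
The same bounds hold for the kernel of $P_j$. The space $B^s_{p,q}$ consists of all $f\in\mathcal D'(M)$ for which the sequence $2^{js}\|P_jf\,|L_p\|$ belongs to $\ell_q$. Interchanging the two norms gives $F^s_{p,q}$, $p<\infty$. We refer to \cite{SS89} and \cite[Chapter 7]{T92} for these spaces on manifolds.

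\begin{definition}\label{D2.1}
Let $s\in\R$ and $1\le p\le\infty$. Then $A^s_p$ stands for any Banach space with
\begin{equation}\label{2.2}
B^s_{p,1}\hra A^s_p\hra B^s_{p,\infty}.
\end{equation}
\end{definition}

\begin{remark}
This covers $B^s_{p,q}$ and $F^s_{p,q}$ for $1\le q\le\infty$. For $s=0$ it covers $L_p$, $1\le p\le\infty$, and $C(M)$. H\"older's and Sobolev's inequalities give
\begin{equation}\label{2.3}
A^s_p\hra A^{s-\ve}_{\wt p}\qquad\text{if}\quad n\Big|\frac1p-\frac1{\wt p}\Big|<\ve .
\end{equation}
\end{remark}

\subsection{Fourier integral operators}

Let $\chi$ be a homogeneous canonical transformation of $T^*M\setminus0$. Throughout, $T$ is a classical Fourier integral operator of order $m\in\R$ associated with the graph of $\chi$; see \cite[Chapter 25]{H85} or \cite[Chapter 6]{Sog}. We regard its microsupport and its non-characteristic points as subsets of the cosphere bundle $S^*M$ on the source side.

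Let $\pi$ be the projection onto $M$. For $\vr=(y,\eta)\in S^*M$ let $J(\vr)$ be the derivative at $\eta$ of the map $T^*_yM\ni\eta\mapsto\pi\chi(y,\eta)$. Denote its singular values by
\[
\delta_1(\vr)\ge\dots\ge\delta_n(\vr)=0 .
\]
We call the rank of $J(\vr)$ the \emph{rank of $\chi$ at $\vr$}. If it equals $k$, then the projection of the canonical relation into $M\times M$ has rank $n+k$ there.

The adjoint $T^*$ is associated with $\chi^{-1}$. Since $d\chi$ is symplectic, the matrix belonging to $\chi^{-1}$ at $\chi(\vr)$ is $-J(\vr)^{\top}$, up to normalisation of the covector. Hence all our assumptions on ranks and on the $\delta_k$ pass from $T$ to $T^*$.

\subsection{Dyadic pieces}\label{S2.3}

A sequence of operators $R_j$ with smooth kernels is called \emph{negligible} if the kernels are $O(2^{-j\kappa})$ in $C^\kappa(M\times M)$ for every $\kappa$. It is called \emph{localised} if $R_j-V_jR_jV_j$ is negligible, where
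\begin{equation}\label{2.4}
V_j=\sum_{|l-j|\le c}P_l
\end{equation}
for some fixed $c$. We use the following consequences of the calculus; see \cite{H71,H85,Sog}.

\medskip\noindent(a) One has $\|TP_j:L_2\to L_2\|\lesssim2^{jm}$. There is a number $c$ such that for $|l-j|>c$ the kernel of $P_lTP_j$ is $O(2^{-\kappa\max(j,l)})$ in $C^\kappa$, for every $\kappa$. In particular, the sequence $TP_j$ is localised.

\medskip\noindent(b) Let $\lambda=2^j$. Up to negligible terms, $TP_j$ is a sum of boundedly many operators whose kernels have, in suitable local coordinates, the form $\vartheta(y)K(x,y)$, where $\vartheta\in C_0^\infty(\R^n)$ and
\begin{equation}\label{2.5}
K(x,y)=\int_{\R^n}e^{i(\Phi(x,\xi)-y\xi)}a(x,\xi)\di\xi .
\end{equation}
Here $\Phi$ is real, independent of $j$ and homogeneous of degree one in $\xi$, with $\det\Phi''_{x\xi}\ne0$ and $\chi(\Phi'_\xi,\xi)=(x,\Phi'_x)$. The amplitude is supported where $x$ lies in a small ball, $\xi$ lies in a narrow cone and $|\xi|\sim\lambda$. It satisfies $|\partial_x^\beta\partial_\xi^{\beta'}a|\lesssim\lambda^{m-|\beta'|}$. In these coordinates $J=-(\Phi''_{\xi x})^{-1}\Phi''_{\xi\xi}$. So for $|\xi|=1$ the singular values of $\Phi''_{\xi\xi}$ are comparable with the $\delta_k$.

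\medskip\noindent(c) If $G$ is a classical pseudodifferential operator of order $d$ whose principal symbol is non-negative and not identically zero, then $2^{-j(n+d)}\tr(GP_j)$ has a positive limit.

\medskip
The next estimates are also well known; compare \cite{SSS}.

\begin{proposition}\label{P2.3}
Let $\chi$ have rank $k$ in a neighbourhood of the microsupport of $T$. Then the kernel $K_j$ of $TP_j$ satisfies
\begin{gather}
|K_j(x,y)|\lesssim2^{j(m+n-k/2)},\label{2.6}\\
\sup_y\int_M|K_j(x,y)|\di x+\sup_x\int_M|K_j(x,y)|\di y\lesssim2^{j(m+k/2)}.\label{2.7}
\end{gather}
\end{proposition}

\begin{proof}
We may assume that the microsupport is small. By the constant rank theorem, the canonical relation projects locally onto a submanifold $\{h=0\}$ of $M\times M$ of codimension $n-k$. Being conic and Lagrangian, it is an open part of the twisted conormal bundle of this submanifold. Since it is a graph, both $d_xh$ and $d_yh$ have rank $n-k$. Thus, up to negligible terms,
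\[
K_j(x,y)=\int_{\R^{n-k}}e^{i\theta h(x,y)}b_j(x,y,\theta)\di\theta,
\]
where the $b_j$ are bounded in $S^{m+k/2}$ and supported where $|\theta|\sim2^j$. Integration by parts gives the bound $c_\kappa2^{j(m+n-k/2)}(1+2^j|h(x,y)|)^{-\kappa}$. Both assertions follow.
\end{proof}

\section{Nuclear operators}\label{S3}
\subsection{Preliminaries}

An operator $G:X\to Y$ between Banach spaces is nuclear if $G=\sum_ix_i'\otimes y_i$ with $x_i'\in X'$, $y_i\in Y$ and $\sum_i\|x_i'\|\,\|y_i\|<\infty$. The infimum of these sums is the nuclear norm $\nu(G:X\to Y)$. Nuclear operators are compact and form a Banach operator ideal \cite{Pie}. In reflexive spaces $G$ and its adjoint have the same nuclear norm. If $S:Y\to X$ has finite rank, then
\begin{equation}\label{3.1}
\tr(GS)=\sum_ix_i'(Sy_i).
\end{equation}

Let $G=G\wt P_j$ have the smooth kernel $K$. Then $G=\int Q_j(y,\cdot)\otimes K(\cdot,y)\di y$, and \eqref{2.1} gives
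\begin{equation}\label{3.2}
\nu(G:L_{p_1}\to L_{p_2})\lesssim2^{jn/p_1}\int_M\|K(\cdot,y)\,|L_{p_2}\|\di y .
\end{equation}
This is a continuous counterpart of the wavelet expansion used in \cite{HST} for the Fourier transform. It yields the critical order only for some of the parameters.

We first reduce both directions of the problem to dyadic pieces.

\begin{proposition}\label{P3.1}
Let $1\le p_1,p_2\le\infty$ and $s_1-s_2>\sigma$. Suppose that
\[
\nu(P_lTP_j:L_{p_1}\to L_{p_2})\lesssim2^{j\sigma},\qquad|l-j|\le c,
\]
with $c$ as in {\rm(a)}. Then $T:A^{s_1}_{p_1}\to A^{s_2}_{p_2}$ is nuclear.
\end{proposition}

\begin{proof}
We have $P_lTP_j=\wt P_l(P_lTP_j)\wt P_j$, where
\[
\|\wt P_j:B^{s_1}_{p_1,\infty}\to L_{p_1}\|\lesssim2^{-js_1},\qquad
\|\wt P_l:L_{p_2}\to B^{s_2}_{p_2,1}\|\lesssim2^{ls_2}.
\]
For $|l-j|>c$ the nuclear norms decay rapidly by (a) and \eqref{3.2}. So $T=\sum_{l,j}P_lTP_j$ converges absolutely in the nuclear norm.
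\end{proof}

The converse is based on trace duality. We need a small $o$ instead of the usual big $O$. This is what settles the limiting cases, in particular $B^{s_1}_{p_1,1}\to B^{s_2}_{p_2,\infty}$.

\begin{proposition}\label{P3.2}
Let $1\le p_1,p_2\le\infty$ and let $T:A^{s_1}_{p_1}\to A^{s_2}_{p_2}$ be nuclear. Let $S_j$ be a localised sequence with $\|S_j:L_{p_2}\to L_{p_1}\|\lesssim2^{j\tau}$. Then
\begin{equation}\label{3.3}
\tr(TS_j)=o\big(2^{j(s_1-s_2+\tau)}\big),\qquad j\to\infty .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{2.2} we may take the spaces to be $X=B^{s_1}_{p_1,1}$ and $Y=B^{s_2}_{p_2,\infty}$. We may also replace $S_j$ by $V_jS_jV_j$. Note that
\[
\|V_j:L_{p_1}\to X\|\lesssim2^{js_1},\qquad\|V_j:Y\to L_{p_2}\|\lesssim2^{-js_2}.
\]

{\em Step 1.} Let $f_j$ be bounded in $L_{p_1}$. Then $g_j=2^{-js_1}V_jf_j$ is bounded in $X$ and tends to zero in $\mathcal D'(M)$. Hence $Tg_j\to0$ in $\mathcal D'(M)$. Since $T$ is compact, $Tg_j\to0$ in $Y$. This proves
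\begin{equation}\label{3.4}
\|TV_j:L_{p_1}\to Y\|=o(2^{js_1}).
\end{equation}

{\em Step 2.} We recall an argument of Pe\l czy\'nski and Rosenthal \cite{PR}. Let $h_1,\dots,h_r$ lie in the unit ball of $L_p$ and let $\ve>0$. Then there is a contraction $E$ in $L_p$, of rank at most $K(r,\ve)$, with $\|h_i-Eh_i\,|L_p\|\le\ve$ for all $i$.

Indeed, for $p<\infty$ put $w=1+\sum_i|h_i|$. Divide $M$ into at most $K(r,\ve)$ sets on which every $h_i/w$ oscillates by at most $\ve/(r+1)$. Let $Ef$ be $w$ times the conditional expectation of $f/w$ with respect to this partition and the measure $w^p\di x$. For $p=\infty$ use $w=1$.

{\em Step 3.} Write $T=\sum_ix_i'\otimes y_i$ with $\|y_i\,|Y\|=1$ and $\sum_i\|x_i'\|<\infty$. Given $\ve>0$, choose $r$ with $\sum_{i>r}\|x_i'\|<\ve$. The functions $2^{js_2}V_jy_i$ are bounded in $L_{p_2}$, uniformly in $i$ and $j$. Apply Step 2 to those with $i\le r$. We obtain contractions $E_j$ whose ranks are bounded by a number $K$ independent of $j$. By \eqref{3.1},
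\[
\big|\tr\big(TV_jS_j(I-E_j)V_j\big)\big|\le c\,\ve\,2^{j(s_1-s_2+\tau)},
\]
with $c$ independent of $\ve$. The trace of an operator is at most its rank times its norm. So \eqref{3.4} gives
\[
\big|\tr(TV_jS_jE_jV_j)\big|\le K\cdot o\big(2^{j(s_1-s_2+\tau)}\big).
\]
As $\ve$ was arbitrary, \eqref{3.3} follows.
\end{proof}

\subsection{Main assertion}

For $1\le p_1,p_2\le\infty$ and $0\le k\le n-1$ put $u=1/p_2$, $v=1/p_1$ and
\begin{equation}\label{3.5}
\begin{aligned}
\mu_k(p_1,p_2)=\max\Big\{\,&0,\quad k\big(\tfrac12-v\big),\quad k\big(u-\tfrac12\big),\\
&n(u-v)+k\big(\tfrac12-u\big),\quad n(u-v)+k\big(v-\tfrac12\big)\Big\}.
\end{aligned}
\end{equation}
Consider the mapping
\begin{equation}\label{3.6}
T:\quad A^{s_1}_{p_1}\to A^{s_2}_{p_2}
\end{equation}
and the condition
\begin{equation}\label{3.7}
s_1-s_2-m>n-\mu_k(p_1,p_2).
\end{equation}

\begin{theorem}\label{T3.3}
Let $1\le p_1,p_2\le\infty$ and $s_1,s_2\in\R$.

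{\rm(i)} If $\chi$ has rank $k$ in a neighbourhood of the microsupport of $T$, then \eqref{3.7} implies that \eqref{3.6} is nuclear.

{\rm(ii)} If $\chi$ has rank $k$ in a neighbourhood of some non-characteristic point of $T$, then the nuclearity of \eqref{3.6} implies \eqref{3.7}.

In particular, for constant rank $k$ and a principal symbol which is not identically zero, \eqref{3.6} is nuclear if, and only if, \eqref{3.7} holds.
\end{theorem}

\begin{remark}
One has $\mu_0(p_1,p_2)=n\max(u-v,0)$ and $\mu_k(p,p)=k\alpha_p$. These give \eqref{1.3} and \eqref{1.4}. If $p_1\le2\le p_2$, then $\mu_k=0$ and the rank plays no role. If $p_2<2<p_1$, then $\mu_k$ decreases with $k$, so in this region dispersion works against nuclearity.
\end{remark}

\begin{proof}
{\em Step 1.} We begin with (i). The condition \eqref{3.7} is open and $\mu_k$ is continuous in $(u,v)$. By \eqref{2.3} we may therefore assume $1<p_1,p_2<\infty$.

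Put $N=2^{jn}$ and $D=2^{jk}$, and let $K$ be the kernel of $G=2^{-jm}TP_j$. Proposition~\ref{P2.3} gives, for $1\le r<\infty$,
\begin{equation}\label{3.8}
\sup_x\int|K(x,y)|^r\di y+\sup_y\int|K(x,y)|^r\di x\lesssim N^{r-1}D^{1-r/2}.
\end{equation}
By \eqref{2.1} the kernel $Q_j$ satisfies the same estimate with $D=1$.

Let $L=\theta N$ be an integer with $1\le L\le N$. Let $y_1,\dots,y_L$ be independent and uniformly distributed in $M$, and let $\ve_1,\dots,\ve_L$ be independent random signs, independent of the $y_i$. Put
\[
g=\sum_{i=1}^L\ve_iK(\cdot,y_i),\qquad h=\sum_{i=1}^L\ve_iQ_j(y_i,\cdot).
\]
Then $\E(h\otimes g)=L\,G\wt P_j=L\,G$. Both $g$ and $h$ take their values in finite-dimensional spaces. Hence
\begin{equation}\label{3.9}
\nu(G:L_{p_1}\to L_{p_2})\le\frac1L\big(\E\|g\,|L_{p_2}\|^2\big)^{1/2}\big(\E\|h\,|L_{p_1'}\|^2\big)^{1/2}.
\end{equation}

{\em Step 2.} We claim that for $1<r<\infty$,
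\begin{equation}\label{3.10}
\big(\E\|g\,|L_r\|^2\big)^{1/2}\lesssim
\begin{cases}ND^{-1/2}(\theta D)^{1/r}&\text{if }\theta D\le1,\\ ND^{-1/2}(\theta D)^{1/2}&\text{if }\theta D\ge1.\end{cases}
\end{equation}
For $r\ge2$, Rosenthal's inequality \cite{Ros} states that
\[
\E|g(x)|^r\lesssim L\int|K(x,y)|^r\di y+\Big(L\int|K(x,y)|^2\di y\Big)^{r/2}.
\]
Integrating in $x$ and using \eqref{3.8}, we bound the left-hand side of \eqref{3.10} by the larger of the two expressions on its right. For $r\le2$ both expressions are upper bounds. The first follows from \eqref{3.8} because $L_r$ has Rademacher type $r$. The second follows from $\|g\,|L_r\|\le\|g\,|L_2\|$ and orthogonality. This proves \eqref{3.10}. The same argument with $D=1$ gives
\[
\big(\E\|h\,|L_r\|^2\big)^{1/2}\lesssim N\theta^{1/r}.
\]

Now insert $\theta=1$, $\theta=1/D$ and $\theta=1/N$ in \eqref{3.9}. The result is
\begin{equation}\label{3.11}
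\nu(G:L_{p_1}\to L_{p_2})\lesssim N\min\big\{1,\ D^{v-1/2},\ N^{v-u}D^{u-1/2}\big\}.
\end{equation}
This accounts for the first, second and fourth entries in \eqref{3.5}. The adjoint of $P_lTP_j$ is $P_jT^*P_l:L_{p_2'}\to L_{p_1'}$. Applying \eqref{3.11} to $T^*$ replaces $(u,v)$ by $(1-v,1-u)$ and produces the two other entries. Thus
\[
\nu(P_lTP_j:L_{p_1}\to L_{p_2})\lesssim2^{j(m+n-\mu_k(p_1,p_2))},\qquad|l-j|\le c.
\]
Proposition~\ref{P3.1} now gives (i).

{\em Step 3.} We turn to (ii). Let $B$ be a classical pseudodifferential operator of order zero, microsupported in the given neighbourhood. Choose its principal symbol non-negative, and positive at the given point. The sequence $S_j=(TBP_j)^*$ is localised.

Let $\beta(u,v)$ be the infimum of all $\beta$ with $\|S_j:L_{1/u}\to L_{1/v}\|\lesssim2^{j(m+\beta)}$. By (a) and Proposition~\ref{P2.3}, applied to $TB$, this estimate holds with the following values of $\beta$:
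\[
\begin{array}{c|cccc}
(u,v)&(\frac12,\frac12)&(0,0)&(1,1)&(1,0)\\[2pt]\hline
\beta&0&k/2&k/2&n-k/2
\end{array}
\]
The Riesz--Thorin theorem gives the estimate with $\beta=n(u-v)+k(\frac12-u)$ in the triangle spanned by $(\frac12,\frac12)$, $(0,0)$, $(1,0)$. It gives $\beta=n(u-v)+k(v-\frac12)$ in the triangle spanned by $(\frac12,\frac12)$, $(1,1)$, $(1,0)$. These two triangles cover the region $u\ge v$.

If $u\le v$, we factor through $L_{1/w}$, where $w$ is the point of $[u,v]$ nearest to $\frac12$. This gives $\beta=k|w-\frac12|$, which is the largest of the first three entries in \eqref{3.5}. In all cases
\[
\|S_j:L_{p_2}\to L_{p_1}\|\lesssim2^{j(m+\mu_k(p_1,p_2))}.
\]

On the other hand, $B^*T^*T$ is a pseudodifferential operator of order $2m$ to which (c) applies. So for large $j$,
\[
|\tr(TS_j)|=|\tr(B^*T^*TP_j)|\gtrsim2^{j(n+2m)}.
\]
By Proposition~\ref{P3.2} we must have $n+2m<s_1-s_2+m+\mu_k(p_1,p_2)$. This is \eqref{3.7}.
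\end{proof}

\subsection{Caustics}

Where the rank drops, \eqref{2.6} fails. The nuclear norm, however, behaves like an integral over phase space, so that a small set of degenerate points can be tolerated. The condition below quantifies this.

\begin{theorem}\label{T3.5}
Let $1\le p\le\infty$, $1\le k\le n-1$ and $\gamma>0$. Suppose that
\begin{equation}\label{3.12}
\big|\{\vr\in S^*M:\ \delta_k(\vr)\le\ve\}\big|\le c\,\ve^\gamma,\qquad\ve>0.
\end{equation}
Then $T:A^{s_1}_p\to A^{s_2}_p$ is nuclear if
\begin{equation}\label{3.13}
s_1-s_2-m>n-\min\Big(k\alpha_p,\frac\gamma3\Big).
\end{equation}
\end{theorem}

\begin{proof}
{\em Step 1.} By \eqref{2.3} we may assume $1<p<\infty$. By Proposition~\ref{P3.1} and passage to adjoints we may assume $p\ge2$. By (b) it suffices to consider the operator $G$ in $L_p(\R^n)$ with kernel \eqref{2.5}, normalised so that $m=0$.

Let $\delta(x,\omega)$, $|\omega|=1$, be the $k$-th largest modulus of an eigenvalue of $\Phi''_{\xi\xi}(x,\omega)$. This is a Lipschitz function. We shall prove that
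\begin{equation}\label{3.14}
\nu(G)\lesssim\lambda^n\iint\big(1+\lambda\,\delta(x,\omega)^3\big)^{-k\alpha_p}\di x\di\omega,
\end{equation}
where the integral is taken over the coordinate patch. By \eqref{3.12} the right-hand side is $O(\lambda^{n-\min(k\alpha_p,\gamma/3)}\log\lambda)$, and the theorem follows.

Put $r(x,\omega)=\ve_0\max(\delta(x,\omega),\lambda^{-1/3})$, with a small constant $\ve_0$. This function has a small Lipschitz constant. So there is a Whitney partition of unity $\{\chi_b\}$ with the following properties. Each $\chi_b$ is supported in the ball with centre $(x_b,\omega_b)$ and radius $r_b=r(x_b,\omega_b)$. These balls have bounded overlap, and $|\partial^\beta\chi_b|\lesssim r_b^{-|\beta|}$.

Let $G_b$ and $K_b$ be the operator and the kernel belonging to the amplitude $a_b=a\,\chi_b(x,\xi/|\xi|)$. The $\xi$-support of $a_b$ lies in a box with one side of length $\sim\lambda$ and $n-1$ sides of length $\sim\lambda r_b$. Its volume is $\sim\Omega_b=\lambda^nr_b^{n-1}$.

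{\em Step 2.} We show that
\begin{equation}\label{3.15}
\|K_b\,|L_\infty(\R^{2n})\|\lesssim\Omega_b\,\Lambda^{-k/2},\qquad\Lambda=\lambda r_b^3 .
\end{equation}
This is trivial if $\delta(x_b,\omega_b)\le\lambda^{-1/3}$, since then $\Lambda\sim1$. Otherwise let $H=\Phi''_{\xi\xi}(x_b,\omega_b)$. Let $W$ be spanned by eigenvectors of $H$ for the $k$ eigenvalues of largest modulus. Then $W\perp\omega_b$, because $H\omega_b=0$, and $|Hh|\ge\ve_0^{-1}r_b|h|$ for $h\in W$.

Write $\xi=\lambda(\zeta+r_bw)$ with $\zeta\in W^\perp$ and $w\in W$. On the support, $w$ is bounded, $|\zeta|\sim1$, and $\zeta$ ranges over a set of measure $O(r_b^{n-1-k})$. Fix $x$, $y$ and $\zeta$, and denote the phase by $\psi(w)$. Its Hessian is
\[
\lambda r_b^2\big(|\zeta|^{-1}H|_W+O(r_b)\big),
\]
and its derivatives of order at least three are $O(\Lambda)$. The constants here do not depend on $\ve_0$. For small $\ve_0$, the function $w\mapsto\psi(w+h)-\psi(w)$ therefore has a gradient of length $\gtrsim\Lambda|h|$, and its higher derivatives are $O(\Lambda|h|)$. The amplitude has bounded derivatives in $w$.

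Squaring the integral over $W$ and integrating by parts in $w$, we get
\[
\Big|\int_We^{i\psi}a_b\di w\Big|^2\lesssim\int_W(1+\Lambda|h|)^{-k-1}\di h\lesssim\Lambda^{-k}.
\]
Integration in $\zeta$ proves \eqref{3.15}.

{\em Step 3.} Choose a smooth cut-off function adapted to the box of Step 1. It gives a function $g_b$ with $G_bf=G_b(g_b*f)$ and $\|g_b\,|L_{p'}(\R^n)\|\lesssim\Omega_b^{1/p}$. As in \eqref{3.2},
\begin{equation}\label{3.16}
\nu(G_b)\lesssim\Omega_b^{1/p}\int_{\R^n}\|K_b(\cdot,y)\,|L_p(\R^n)\|\di y .
\end{equation}

Let $y_b=\Phi'_\xi(x_b,\omega_b)$. On the support of $a_b$ one has $|\Phi'_\xi-y_b|\le cr_b$. For $|y-y_b|\ge2cr_b$, integration by parts in $\xi$ gives
\[
|K_b(x,y)|\lesssim\Omega_b\,(\lambda r_b|y-y_b|)^{-\kappa}
\]
for every $\kappa$. Since $\lambda r_b^2\gtrsim\lambda^{1/3}$, these $y$ contribute less than any power of $1/\lambda$, also after summation over $b$.

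For the remaining $y$ we use H\"older's inequality. By Plancherel's theorem in $y$ one has $\|K_b\,|L_2(\R^{2n})\|^2\lesssim r_b^n\Omega_b$. Together with \eqref{3.15} and \eqref{3.16}, this bounds their contribution by
\[
\Omega_b^{1/p}\,r_b^{n/p'}\,(r_b^n\Omega_b)^{1/p}\,(\Omega_b\Lambda^{-k/2})^{1-2/p}
=\lambda^n\,r_b^{2n-1}\,(\lambda r_b^3)^{-k\alpha_p}.
\]
The ball around $(x_b,\omega_b)$ has measure $\sim r_b^{2n-1}$, and on it $\lambda r_b^3\sim1+\lambda\delta^3$. Summation over $b$ gives \eqref{3.14}.
\end{proof}

\begin{remark}
If the rank is at least $k$ everywhere, then \eqref{3.12} holds for every $\gamma$. So $m<-n+k\alpha_p$ is sufficient for nuclearity in $L_p$ without any assumption of constant rank.

Next let $M$ be connected, let $M$ and $\chi$ be real-analytic, and let $k\ge1$ be the maximal rank. Then \eqref{3.12} holds for some $\gamma>0$, by the sublevel estimate for analytic functions applied to the minors of $J$. For elliptic $T$, Theorems~\ref{T3.3}(ii) and \ref{T3.5} show that \eqref{1.4} is the exact criterion for all $p$ in a neighbourhood of $2$.
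\end{remark}

\section{Wave groups}\label{S4}

The operator $U(t)=e^{it\sqrt{-\Delta}}$ is an elliptic Fourier integral operator of order zero, associated with the geodesic flow at time $t$; see \cite{DG}. Its kernel is symmetric. Along the geodesic determined by $\vr\in S^*M$, let $A(t)$ be the $(n-1)\times(n-1)$ Jacobi matrix in a parallel orthonormal frame. Thus
\begin{equation}\label{4.1}
A''+RA=0,\qquad A(0)=0,\quad A'(0)=I,
\end{equation}
with the symmetric curvature matrix $R$. Its singular values are $\delta_1,\dots,\delta_{n-1}$, which we now write as $\delta_k(t,\vr)$. The rank is $n-1$ unless the end points of the geodesic are conjugate.

The results below are stated for $U(t):A^{s_1}_p\to A^{s_2}_p$. The assertions on $U_s(t)$ in the Introduction are the case $s_1=s$, $s_2=0$, because $(1-\Delta)^{-s/2}L_p$ is a space $A^s_p$.

\begin{theorem}\label{T4.1}
Let $M$ be a closed Riemannian manifold of dimension $n\ge2$.

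{\rm(i)} Let $t>0$ be such that no geodesic of length $t$ has conjugate end points, and let $1\le p_1,p_2\le\infty$. Then $U(t):A^{s_1}_{p_1}\to A^{s_2}_{p_2}$ is nuclear if, and only if,
\[
s_1-s_2>n-\mu_{n-1}(p_1,p_2).
\]

{\rm(ii)} For almost all $t>0$ and all $p$ with $\alpha_p\le\frac1{3(n-1)}$, the mapping $U(t):A^{s_1}_p\to A^{s_2}_p$ is nuclear if, and only if,
\[
s_1-s_2>n-(n-1)\alpha_p .
\]
\end{theorem}

\begin{proof}
Part (i) is a special case of Theorem~\ref{T3.3}. We prove (ii).

{\em Step 1.} We claim that for each $t_0>0$,
\begin{equation}\label{4.2}
\big|\{t\in[0,t_0]:\ \delta_{n-1}(t,\vr)\le\ve\}\big|\le c\,\ve,
\end{equation}
uniformly in $\vr$. By compactness it suffices to argue near one point $(t,\vr)$.

The matrix $A^\top A'$ is symmetric by \eqref{4.1}. Hence
\[
(A'+iA)^*(A'+iA)=A'^\top A'+A^\top A>0 .
\]
So the polynomial $\sigma\mapsto\det(A'+\sigma A)$ is not zero. We fix a real $\sigma$ such that $A'+\sigma A$ is invertible near the given point. The matrix $B=A(A'+\sigma A)^{-1}$ is symmetric. Its smallest singular value is comparable with $\delta_{n-1}$, and
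\[
B'=I-2\sigma B+B(R+\sigma^2)B .
\]
Its ordered eigenvalues are Lipschitz functions of $t$. By the last equation they increase with speed at least $\frac12$ as long as they lie in a fixed small interval around zero. Each of them therefore spends time at most $4\ve$ in $[-\ve,\ve]$, for small $\ve$. This proves \eqref{4.2}.

{\em Step 2.} By \eqref{4.2} and Fubini's theorem, almost every $t$ satisfies
\[
\int_{S^*M}\delta_{n-1}(t,\vr)^{-\gamma}\di\vr<\infty\qquad\text{for all }\gamma<1 .
\]
For such $t$, condition \eqref{3.12} holds with $k=n-1$ and every $\gamma<1$. Since $(n-1)\alpha_p\le\frac13$, Theorem~\ref{T3.5} gives the sufficiency. The rank equals $n-1$ on a non-empty open set, so Theorem~\ref{T3.3}(ii) gives the necessity.
\end{proof}

\begin{remark}
Exceptional times do occur. On the round unit sphere the rank at $t=\pi$ is zero, and the critical value of $s_1-s_2$ is $n$ for all $p$.

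For $n-(n-1)\alpha_p<s\le n$, with $t$ and $p$ as in the theorem, $U_s(t)$ is nuclear in $L_p$. Its eigenvalues have moduli $\sim l^{-s/n}$, $l\in\mathbb N$, and are not summable. This is consistent with \cite{JKMR}, by which the eigenvalues of nuclear operators in $L_p$ belong to $\ell_r$ with $\frac1r=1-\alpha_p$.
\end{remark}

Now let $n=2$. Then $A=A(t,\vr)$ is a scalar function on $(0,\infty)\times S^*M$. We call $t$ \emph{regular} if $0$ is a regular value of $A(t,\cdot)$. Since $\partial_tA\ne0$ at the zeros of $A$, Sard's theorem shows that almost all $t$ are regular. Put
\[
Y_t=\{\vr\in S^*M:\ A(t,\vr)=0\},\qquad Z_t=\pi(Y_t).
\]
Reversing a geodesic does not change $A(t,\vr)$. So $Z_t$ is also the set of end points of the geodesics issuing from $Y_t$.

\begin{theorem}\label{T4.3}
Let $M$ be a closed Riemannian surface, let $t>0$ be regular, and let $1\le p\le\infty$. Then $U(t):A^{s_1}_p\to A^{s_2}_p$ is nuclear if, and only if,
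\begin{equation}\label{4.3}
s_1-s_2>\begin{cases}2-\alpha_p&\text{if }|Z_t|=0,\\[2pt]
2-\min(\alpha_p,\frac13)&\text{if }|Z_t|>0.\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
{\em Step 1.} The set $Y_t$ is empty or a compact surface in $S^*M$, and \eqref{3.12} holds with $k=\gamma=1$. By Theorem~\ref{T3.5} the second line of \eqref{4.3} is always sufficient. By Theorem~\ref{T3.3}(ii) the first line is always necessary. It remains to show that the first line is sufficient if $|Z_t|=0$, and that $s_1-s_2>\frac53$ is necessary if $|Z_t|>0$.

{\em Step 2.} Let $|Z_t|=0$. The case $Y_t=\emptyset$ is covered by Theorem~\ref{T4.1}(i). Otherwise $\pi|_{Y_t}$ has rank less than two everywhere. So the fibres of $S^*M$ are tangent to $Y_t$, and $Y_t$ is a union of fibres over the compact curve $Z_t$. With $d(y)=\dist(y,Z_t)$ we obtain
\[
|A(t,y,\eta)|\gtrsim d(y).
\]
By reversal, the same bound holds with the end point $x$ in place of $y$.

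In \eqref{2.5} we may assume that the cone is a narrow one around the $\xi_1$-axis. The Hessian $\Phi''_{\xi\xi}$ annihilates $\xi$, so $|\partial_{\xi_2}^2\Phi|\gtrsim d(x)/\lambda$ in this cone, for $|\xi|\sim\lambda$. Van der Corput's lemma in $\xi_2$ (see \cite[Chapter VIII]{Ste}) shows that the kernel $K_j$ of $U(t)P_j$ satisfies
\[
|K_j(x,y)|\lesssim\lambda^{3/2}d(x)^{-1/2}.
\]
Since $K_j$ is symmetric, we may replace $d(x)$ by $d(y)$. Also $\|K_j(\cdot,y)\,|L_2\|\lesssim\lambda$, by \eqref{2.1} and unitarity. For $p\ge2$, H\"older's inequality and \eqref{3.2} now give
\[
\nu\big(U(t)P_j:L_p\to L_p\big)\lesssim\lambda^{2-\alpha_p}\int_Md(y)^{-\alpha_p}\di y\lesssim\lambda^{2-\alpha_p}.
\]
For $1<p<2$ we pass to the transposed operator. Proposition~\ref{P3.1}, together with \eqref{2.3} for $p=1$, proves the sufficiency.

{\em Step 3.} Let $|Z_t|>0$ and $p\le2$. We construct test operators concentrated at the caustic.

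In each of finitely many coordinate patches, the kernel of $U(t)$ is microlocally equal to $\vartheta(y)$ times an integral \eqref{2.5}. Here $a$ is now an elliptic symbol of order zero without dyadic cut-off, and $\vartheta=1$ near the values of $\Phi'_\xi$. In the interior of one of these patches, the set of all $x$ with $\Phi''_{\xi\xi}(x,\omega)=0$ for some unit vector $\omega$ has positive measure.

Put $\lambda=2^j$ and $r=\lambda^{-1/3}$. Choose a $4r$-separated family of $\gtrsim r^{-2}$ such points $x_b$, with corresponding directions $\omega_b$. Let $\chi_b\ge0$ be bump functions of radius $r$ around $(x_b,\omega_b)$, all of the same shape. Let $R_j$ have the kernel
\begin{equation}\label{4.4}
\vartheta(y)\int e^{i(\Phi(x,\xi)-y\xi)}\,a(x,\xi)\,\varphi(|\xi|/\lambda)\sum_b\chi_b(x,\xi/|\xi|)\di\xi,
\end{equation}
divided by the volume densities in $x$ and $y$.

The amplitudes in \eqref{4.4} are bounded in $S^0_{2/3,1/3}$. Hence the $R_j$ are uniformly bounded in $L_2$; see \cite[Section 4.3]{H71}. By non-stationary phase they are localised. For the same reason, the part of the kernel of $U(t)$ outside the patch and the cut-off $\vartheta$ contribute only $O(\lambda^{-\kappa})$ to $\tr(U(t)R_j^*)$. Plancherel's theorem in $y$ then gives
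\begin{equation}\label{4.5}
\big|\tr\big(U(t)R_j^*\big)\big|\gtrsim\iint|a|^2\,\varphi(|\xi|/\lambda)\sum_b\chi_b\di x\di\xi\gtrsim r^{-2}\cdot r^2\cdot\lambda^2r=\lambda^{5/3}
\end{equation}
for large $j$.

{\em Step 4.} We show that the $R_j$ are also uniformly bounded in $L_\infty$. For fixed $x$, at most one index $b$ contributes to \eqref{4.4}, and $|x-x_b|\le r$. Put
\[
\phi(\theta)=\Phi(x,\omega_b+\theta\omega_b^\perp).
\]
Then $|\phi''(0)|\lesssim r$. Consequently
\[
\phi(\theta)=\phi(0)+\phi'(0)\,\theta+r^3\wt\phi(\theta/r),
\]
where $\wt\phi$ is bounded with all derivatives on bounded sets, uniformly in $x$, $b$ and $j$.

Substitute $\xi=\lambda(\zeta_1\omega_b+r\zeta_2\omega_b^\perp)$. Since $\lambda r^3=1$, the phase $\Phi(x,\xi)$ becomes a linear function of $\zeta$ plus $\zeta_1\wt\phi(\zeta_2/\zeta_1)$. The amplitude is supported where $\zeta_1\sim1$ and $|\zeta_2|\lesssim1$, and it has bounded derivatives in $\zeta$. So, up to an affine change of $y$ which preserves the $L_1$-norm, the integral in \eqref{4.4} is the Fourier transform of a function from a bounded subset of $C_0^\infty(\R^2)$. Its $L_1$-norm in $y$ is therefore bounded, as claimed.

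By interpolation the $R_j$ are uniformly bounded in $L_{p'}$, so the $S_j=R_j^*$ are uniformly bounded in $L_p$. If $U(t):A^{s_1}_p\to A^{s_2}_p$ is nuclear, then Proposition~\ref{P3.2} with $\tau=0$ and \eqref{4.5} give $s_1-s_2>\frac53$.

For $p>2$ we replace $R_j$ by its transpose. Then $S_j$ is uniformly bounded in $L_p$. The trace in \eqref{4.5} is unchanged, because the kernel of $U(t)$ is symmetric. This completes the proof.
\end{proof}

\begin{remark}
By Theorem~\ref{T4.3}, the range $\frac65\le p\le6$ in Theorem~\ref{T4.1}(ii) for $n=2$ cannot be enlarged at any regular time with $|Z_t|>0$. It also shows that the term $\gamma/3$ in \eqref{3.13} is best possible for $k=\gamma=1$. For $n\ge3$ we do not know the largest range of $p$ in which Theorem~\ref{T4.1}(ii) holds on all manifolds.
\end{remark}

\end{document}
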